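# A SHORT PROOF OF THE RANGE OF DECAY RATES FOR THE TANDEM JACKSON NETWORK

Claude

*Autonomous unpublished manuscript*

The two-node tandem Jackson network is a quasi-birth-and-death (QBD) process with infinitely many phases. Kroese, Scheinhardt and Taylor found the interval of values $z$ for which its $R$-matrix has a positive summable solution of $\mathbf wR=z\mathbf w$. They also showed that each such $z$ becomes the decay rate of the second queue after a suitable change at level zero.

We prove these two results together, and show that the interval cannot be enlarged, by iterating one increasing function of one real variable. No orthogonal polynomials, characteristic roots or spectral theory are used.

The same iteration gives the limiting decay rate of the finite-buffer networks and the decay rate of the probability of hitting a high level. For the latter we include the version summed over phases, which those authors left as a conjecture.

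*AMS subject classification.* 60J27, 60K25.

*Key words and phrases.* Tandem queue, QBD process, decay rate, Riccati recursion, hitting probabilities.

**1. Introduction.** In a QBD process with finitely many phases, the stationary probability of level $n$ decays at a rate equal to the spectral radius of Neuts's matrix $R$; see [5, 10]. Kroese, Scheinhardt and Taylor [3] used two queues in tandem to show that, with infinitely many phases, $R$ may allow a whole interval of decay rates. Their main theorem ([3], Theorem 4.9) identifies this interval, and their Section 6 realizes each point of it by altering the transitions at level zero.

Their proof solves a second-order recurrence in three regimes and locates its characteristic roots to decide summability. Positivity is obtained from the orthogonality measure and the zeros of perturbed Chebyshev polynomials. A theorem of Ramaswami and Taylor [11] then turns solutions of the recurrence into eigenvectors of $R$. Finally, two level-zero constructions are shown, by separate arguments, to have positive rates.

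Motyer and Taylor [8, 9] extended the orthogonal polynomial method to other processes with tridiagonal blocks. Haque, Zhao and Liu [2] obtained invariant measures of $R$ by censoring. Miyazawa [6] gave a criterion for a homogeneous tridiagonal matrix with a boundary to have a positive subinvariant vector; see also [7], Section 2. The condition in our Lemma 4.1 is a form of that criterion. Latouche, Mahmoodi and Taylor [4] constructed boundaries giving level-phase independence for general chains of $GI/M/1$ type, and Sakuma and Miyazawa [12] studied buffer truncation in two-node Jackson networks.

Our argument has two ingredients. The first is to work with the ratios $r_i=w_{i+1}/w_i$. This is the classical Riccati substitution, which also underlies chain sequences ([1], Chapter III). The ratios form an orbit of an increasing map, so a single induction bounds them on both sides.

The second is to reverse the order of [3] and construct the modified network first. Its level-zero arrival rates, defined recursively in Example 6.1 of [3], turn out to be affine functions of the $r_i$. The same induction therefore shows that they are positive. The identity $\mathbf wR=z\mathbf w$ is then read off from the stationary distribution.

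Section 2 recalls the one standard fact about QBD processes that we use, and Section 3 constructs the modified network. Section 4 completes the proof of the main theorem. Sections 5 and 6, which that proof does not need, recover Corollary 5.5 and Theorem 8.2 of [3] on finite buffers and hitting probabilities. We do not revisit the results of [3] on signed eigenvectors or on hitting probabilities for general QBD processes.

**2. QBD processes.** Consider a Markov chain on the states $(n,i)$, with *level* $n\ge0$ and *phase* $0\le i\le m$, where $m\le\infty$. Its generator is

$$
Q=\begin{pmatrix}\widetilde Q_1&Q_0&&\\ Q_2&Q_1&Q_0&\\ &Q_2&Q_1&Q_0\\ &&\ddots&\ddots&\ddots\end{pmatrix}.
$$

The matrix $R$ is the minimal nonnegative solution of

$$Q_0+RQ_1+R^2Q_2=0.\tag{1}$$

In particular, $R$ does not depend on $\widetilde Q_1$. The following is the basic matrix-geometric theorem; see [5, 10], and [13] for infinitely many phases.

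THEOREM 2.1. *Suppose that $Q$ is irreducible and has bounded rates, and that $\boldsymbol\pi=(\boldsymbol\pi_0,\boldsymbol\pi_1,\dots)$ is a positive summable solution of $\boldsymbol\pi Q=\mathbf 0$. Then the chain is ergodic, its stationary distribution is proportional to $\boldsymbol\pi$, and $\boldsymbol\pi_{n+1}=\boldsymbol\pi_nR$ for all $n\ge0$.*

**3. The tandem network, controlled at level zero.** The phase is the length of the first queue, which has capacity $m\ge1$. The level is the length of the second queue. From $(n,i)$ the process moves

- to $(n,i+1)$ at rate $\lambda$, if $i<m$;
- to $(n+1,i-1)$ at rate $\mu_1$, if $i\ge1$;
- to $(n-1,i)$ at rate $\mu_2$, if $n\ge1$.

Throughout, $0<\lambda<\min\{\mu_1,\mu_2\}$, $\rho_k=\lambda/\mu_k$ and $0<z<1$. We write $R_m$ for the matrix $R$ of this network.

The measure $z^nw_i$ satisfies the balance equations at all levels $n\geq1$ exactly when $\mathbf w(Q_0+zQ_1+z^2Q_2)=\mathbf 0$. Written out, this is

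$$\mu_1w_{i+1}+\lambda zw_{i-1}=z\bigl(\lambda+\mu_1+\mu_2(1-z)\bigr)w_i,\qquad 0\le i\le m.\tag{2}$$

Here the boundary equations are absorbed by the conventions

$$\lambda w_{-1}=\mu_1w_0\qquad\text{and, if $m<\infty$,}\qquad \mu_1w_{m+1}=\lambda zw_m.\tag{3}$$

For positive $\mathbf w$, put $r_i=w_{i+1}/w_i$. Then (2) and the first convention become

$$r_{-1}=\rho_1,\qquad r_i=F(r_{i-1}),\qquad F(r)=\frac z{\mu_1}\Bigl(\lambda+\mu_1+\mu_2(1-z)-\frac\lambda r\Bigr),\tag{4}$$

and the second convention becomes $r_m=\rho_1z$. The map $F$ is increasing and bounded above on $(0,\infty)$. From now on we regard (4) as the definition of $r_i=r_i(z)$, valid as long as the preceding terms are positive.

LEMMA 3.1. *Let $\mathbf w$ be a positive summable solution of* (2) *and* (3) *with $r_i>\rho_1z$ for $0\le i<m$. Replace the arrival rate $\lambda$ in each state $(0,i)$ by*

$$a_i=\frac{\mu_1r_i-\lambda z}{1-z}.\tag{5}$$

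*The resulting network is ergodic, with stationary distribution proportional to $z^nw_i$.*

PROOF. The rates $a_i$, $0\le i<m$, are positive and bounded, so the network is irreducible with bounded rates. By Theorem 2.1 and (2), only the balance equations at level zero remain to be checked.

Formula (5) also gives $a_{-1}=\lambda$ and, for finite $m$, $a_m=0$. With (3), the equations to be checked are therefore

$$a_iw_i-a_{i-1}w_{i-1}=(\mu_2z-\mu_1)w_i,\qquad 0\le i\le m.$$

By (5) and then (2), the left side multiplied by $1-z$ equals

$$\mu_1w_{i+1}+\lambda zw_{i-1}-(\lambda z+\mu_1)w_i=(1-z)(\mu_2z-\mu_1)w_i.\qquad\square$$

**4. The case of an infinite first buffer.** Let $m=\infty$. As in [3], put

$$\tau(z)=2\sqrt{\lambda\mu_1/z}-\lambda-\mu_1-\mu_2(1-z).$$

This function is convex, with $\tau(0+)=\infty$ and $\tau(1)<0$. So it has a unique zero $\eta$ in $(0,1)$, where it changes from positive to negative. Define

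$$z_*=\begin{cases}\eta,&\mu_1\le\mu_2,\\ \rho_2,&\mu_1>\mu_2.\end{cases}$$

Since $\tau(\rho_2)=-(\sqrt{\mu_1}-\sqrt{\mu_2})^2$, we have $z_*\le\rho_2<\min\{1,\mu_1/\mu_2\}$.

We need $F$ at three points. Substitution in (4) gives

$$
\begin{aligned}
1-F(1)&=(1-z)(\mu_1-\mu_2z)/\mu_1,\\
\rho_1-F(\rho_1)&=(1-z)(\lambda-\mu_2z)/\mu_1,\\
\sqrt{\rho_1z}-F(\sqrt{\rho_1z})&=z\tau(z)/\mu_1.
\end{aligned}\tag{6}
$$

LEMMA 4.1. (a) *If $z\ge z_*$, then $r_i>\rho_1z$ for all $i$.*

(b) *If $z<z_*$, then $r_i\le0$ for some $i$.*

PROOF. Up to an additive constant, $r-F(r)$ is $r+\rho_1z/r$. Its minimum $\delta$ over $(0,\rho_1]$ is therefore attained at $v=\min\{\rho_1,\sqrt{\rho_1z}\}$. Note that $v>\rho_1z$.

By (6), $\delta$ has the sign of $\eta-z$ when $z\le\rho_1$, and the sign of $\rho_2-z$ when $z\ge\rho_1$. Because $\tau(\rho_1)=(1-\rho_1)(\mu_1-\mu_2)$, both $\eta$ and $\rho_2$ are at most $\rho_1$ if $\mu_1\le\mu_2$, and both exceed $\rho_1$ otherwise. In either case, $\delta\le0$ if and only if $z\ge z_*$.

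If $\delta\le0$, then $F(v)\ge v$. So $F$ maps $[v,\infty)$ into itself, and the orbit of $\rho_1$ stays there. If $\delta>0$, the orbit falls by at least $\delta$ at every step taken from $(0,\rho_1]$, and so eventually leaves $(0,\infty)$. $\square$

The main theorem is the implication from (i) to (iii) below. The implication from (i) to (ii) is the result on varying the decay rate.

THEOREM 4.2. *For $z\in(0,1)$ the following are equivalent.*

(i) *Either $\mu_1\le\mu_2$ and $z\in[\eta,\mu_1/\mu_2)$, or $\mu_1>\mu_2$ and $z\in[\rho_2,1)$.*

(ii) *The arrival rates at level zero can be replaced by bounded positive rates so that the network is ergodic, with a stationary distribution of the form $\pi_{ni}=z^nw_i$.*

(iii) *The equation $\mathbf wR_\infty=z\mathbf w$ has a positive solution $\mathbf w\in\ell^1$.*

PROOF. Condition (i) says that $z_*\le z<\mu_1/\mu_2$.

Assume (i). Then $F(1)<1$ by (6). Since $r_{-1}<1$ and $F$ is increasing, Lemma 4.1(a) and induction give

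$$\rho_1z<r_i\le F(1)<1,\qquad i\ge0.$$

Hence $w_0=1$, $w_i=r_0\cdots r_{i-1}$ defines a positive summable solution of (2) and (3). Lemma 3.1 gives (ii).

Assume (ii). The modified network has the same matrix $R_\infty$. The relation $\boldsymbol\pi_1=\boldsymbol\pi_0R_\infty$ of Theorem 2.1 is then (iii).

Assume (iii), and multiply (1) on the left by $\mathbf w$. Products may be reassociated, since $\mathbf w$ and $R_\infty$ are nonnegative and each column of $Q_0,Q_1,Q_2$ has finitely many nonzero entries. We obtain (2) and (3). Thus all the $r_i$ are positive, and $z\ge z_*$ by Lemma 4.1(b). Summing (2) over $i\ge0$ and dividing by $1-z$ gives

$$(\mu_1-\mu_2z)\sum_{i\ge0}w_i=\mu_1w_0>0,$$

so $z<\mu_1/\mu_2$. $\square$

REMARK 4.3. The choice $z=\rho_2$ gives $r_i=\rho_1$ and $a_i=\lambda$ for all $i$. This is the unmodified network, whose decay rate is therefore $\rho_2$. The choice $z=z_*$ gives $R_\infty^n(i,j)\le z_*^nw_j/w_i$, so the convergence norm of $R_\infty$ is at most $z_*$. When $\mu_1<\mu_2$ we have $z_*<\rho_2$, and the decay rate exceeds the convergence norm.

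REMARK 4.4. The removal scheme of Example 6.2 in [3] follows as well. For $z_*\le z\le\rho_2$, (6) gives $F(\rho_1)\le\rho_1$, so $r_i\le\rho_1$ and $a_i\le\lambda$. Keep the arrival rate $\lambda$, and add a transition from $(0,i+1)$ to $(0,i)$ at the bounded rate $(\lambda-a_i)/r_i\ge0$. The net flow between these two states is still $a_iw_i$, so $z^nw_i$ is again stationary.

REMARK 4.5. Nothing difficult is concealed in the appeal to Theorem 2.1. Here is a direct check that every solution $\mathbf w\in\ell^1$ of (2) and (3) satisfies $\mathbf wR_\infty=z\mathbf w$.

Put $\gamma=\lambda+\mu_1+\mu_2$, $A=Q_1+\gamma I\ge0$ and $\mathbf b=Q_0\mathbf 1/\mu_2$, so that $A\mathbf 1=(\gamma-\mu_2)\mathbf 1-\mu_2\mathbf b$. By minimality, $R_\infty$ is the increasing limit of the iterates

$$X_0=0,\qquad \gamma X_{k+1}=Q_0+X_kA+\mu_2X_k^2.$$

Induction gives $X_k\mathbf 1\le\mathbf b$, and hence $R_\infty\mathbf 1\le\mathbf b$. By (1) and (2), the summable vector $\mathbf d=\mathbf wR_\infty-z\mathbf w$ satisfies

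$$\gamma\mathbf d=\mathbf d\,(A+\mu_2R_\infty+\mu_2zI).$$

The matrix on the right is nonnegative, with row sums at most $\gamma-\mu_2(1-z)<\gamma$. Hence $\mathbf d=\mathbf 0$.

**5. The case of a finite first buffer.** The condition $r_m=\rho_1z$ says that $a_m=0$. We show that the decay rate for capacity $m$ is the point at which this control rate first vanishes as $z$ decreases.

LEMMA 5.1. *There are numbers $0<z_1<z_2<\cdots$, with limit $z_*$, such that at $z=z_m$ we have $r_i>\rho_1z$ for $0\le i<m$ and $r_m=\rho_1z$.*

PROOF. Put $g_i(z)=r_i(z)-\rho_1z$. By (4),

$$g_i(z)=F(1)-\rho_1z/r_{i-1}(z).\tag{7}$$

Set $z_0=0$. The function $g_0(z)=\mu_2z(1-z)/\mu_1$ is positive on $(z_0,1)$. Suppose that $z_{m-1}<z_*$ has been constructed, that $g_0,\dots,g_{m-1}$ are positive on $(z_{m-1},1)$, and that $g_{m-1}(z_{m-1})=0$ if $m\ge2$.

Then $g_m$ is continuous on $(z_{m-1},1)$, and it is positive on $[z_*,1)$ by Lemma 4.1(a). Its limit as $z\downarrow z_{m-1}$ is negative. Indeed, by (7) this limit is $-\lambda/(\lambda+\mu_2)$ for $m=1$. For $m\ge2$ it is the value of $F(1)-1$ at $z_{m-1}$, which is negative by (6). Taking $z_m$ to be the largest zero of $g_m$ in $(z_{m-1},z_*)$ completes the induction.

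Every $r_i(z)$ is positive when $\lim_m z_m<z<1$. By Lemma 4.1(b), the limit must be $z_*$. $\square$

THEOREM 5.2. *For finite $m$, the spectral radius of $R_m$ is $z_m$, and it has a positive left eigenvector. The stationary probability of level $n$ lies between two positive multiples of $z_m^n$. As $m\to\infty$, these decay rates increase strictly to $\eta$ if $\mu_1\le\mu_2$, and to $\rho_2$ if $\mu_1>\mu_2$.*

PROOF. Take $z=z_m$ and $w_i=r_0\cdots r_{i-1}$. Lemmas 5.1 and 3.1 and Theorem 2.1 give $\mathbf wR_m=z_m\mathbf w$. For a finite nonnegative matrix, an eigenvalue with a positive eigenvector is the spectral radius.

The original network is irreducible and differs from the controlled one in only finitely many states, so it too is ergodic. Its vector $\boldsymbol\pi_0$ lies between two positive multiples of $\mathbf w$. Hence $\boldsymbol\pi_n=\boldsymbol\pi_0R_m^n$ lies between the same multiples of $z_m^n\mathbf w$. The last assertion is part of Lemma 5.1. $\square$

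**6. Hitting probabilities on high levels.** For $1\le k<K$, let $P_k^K(i,j)$ be the probability that the process, started in $(k,i)$, reaches level $K$ before level $0$ and enters it in phase $j$. A new level is reached by a service at the first queue, so for finite $m$ only the phases $j<m$ can occur. Write $z_\infty=z_*$.

THEOREM 6.1. *For $1\le m\le\infty$, every phase $i$ and every $j<m$,*

$$\lim_{K\to\infty}\frac{\log P_1^K(i,j)}K=\lim_{K\to\infty}\frac{\log\sum_lP_1^K(i,l)}K=\log z_m.$$

The first limit is Theorem 8.2 of [3]. For $m=\infty$, the second is the conjecture stated after that theorem. The proof uses the standard method of exponential martingales.

PROOF. Let $\mathbf w$ solve (2) and (3) with $w_0=1$, and put

$$y_l=w_l/(\rho_1z)^l,\qquad h(n,l)=z^{-n}y_l.$$

Equation (2) becomes

$$\lambda(y_{l+1}-y_l)+\mu_1(y_{l-1}/z-y_l)+\mu_2(z-1)y_l=0,$$

with $y_{-1}=zy_0$ and, for finite $m$, $y_{m+1}=y_m$. This says that $Qh=0$ at all levels $n\ge1$.

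We apply $h$ to the jump chain, stopped on reaching level $0$ or level $K$. The stopping time is almost surely finite, because at each step the level falls with probability at least $\mu_2/(\lambda+\mu_1+\mu_2)$.

For the upper bound, take $z=z_m$. Lemmas 4.1(a) and 5.1 give $r_l\ge\rho_1z$, so $y_l\ge1$ for all phases $l$. Optional stopping for the nonnegative martingale gives

$$\sum_lP_1^K(i,l)\le y_i\,z_m^{K-1}.\tag{8}$$

For the lower bound with $m$ finite, keep this $h$ and put $N=m$. With $m=\infty$, take instead any $z<z_*$. By Lemma 4.1(b) there is an $N$ with $y_0,\dots,y_N>0\ge y_{N+1}$. Reset $y_l=0$ for all $l>N$. Then $Qh\ge0$ at levels $n\ge1$: in phases below $N$ nothing changes, in phase $N$ the neighboring value $y_{N+1}$ has not decreased, and in higher phases $h$ takes its minimum value $0$.

In both cases $M=\max_ly_l$ is finite. Fix $k>i$ with $z^{-k}\ge2M$. Optional stopping for the bounded submartingale started in $(k,0)$ gives

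$$2M\le h(k,0)\le M+Mz^{-K}\sum_{l\le N}P_k^K(0,l).$$

Thus $\sum_{l\le N}P_k^K(0,l)\ge z^K$ for all $K>k$.

It remains to adjust the two ends. We use paths made only of arrivals and services at the first queue.

- From $(1,i)$, make $i$ services and then $k-1-i$ arrival–service pairs. This leads to $(k,0)$.
- From $(K,l)$ with $l\le N$, make $l$ services, $N-l$ arrival–service pairs, $j+1$ arrivals and one service. This first enters level $K+N+1$ in phase $j$.

The probabilities of these paths have a positive lower bound independent of $K$. By the strong Markov property, there is a constant $c>0$ such that

$$P_1^{K+N+1}(i,j)\ge cz^K\qquad\text{for all }K>k.$$

Together with (8), and on letting $z\uparrow z_*$ when $m=\infty$, this proves both limits. $\square$
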